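\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\bV{\mathbf{V}}
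\newcommand\frF{\mathfrak{F}}
\newcommand\sV{\mathsf{V}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\newcommand\GL{\textup{GL}}

\title{Airy equations of geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which generalised Airy equations of coprime bidegree come from exponential integrals. If $P$ and $Q$ have coprime degrees $n,m\ge 2$, then $P(\partial)+Q(x)$ occurs in a twisted Gauss--Manin connection if and only if it equals $a(\partial-u)^n+b(x-v)^m$. More generally, we solve this accessory parameter problem on every curve and in every rank, for irregular opers whose singularities are of Coxeter type or maximally unipotent. Only Airy and Kloosterman equations occur. We also compute the Stokes data of every connection of geometric origin at a Coxeter singularity. The proofs use a rescaling of the exponent and a characterisation of the resulting Hodge filtration by semistability.
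\end{abstract}

\maketitle

\section{Introduction}

Airy's equation $y''=xy$ is solved by the integrals $\int\exp(u^3/3-xu)\,du$, and its Stokes matrices record how the contours of steepest descent change with $\arg x$. In today's language the equation is of \emph{exponential-geometric origin}, or \emph{geometric} for short: it is a constituent of the Gauss--Manin connection of a family of varieties, twisted by the exponential of a function (cf.\ \cite{Kon09}). Geometric equations are the ones whose Stokes data are accessible to Picard--Lefschetz theory and which come with families of exponential sums.

N.\ Katz \cite{Ka87} introduced the generalised Airy operators $P(\partial)+Q(x)$, with $P$ and $Q$ polynomials of degrees $n$ and $m$. We assume throughout that $n$ and $m$ are coprime. After rescaling, these operators belong to the family
\begin{equation}\label{eq:airy}
L=\partial^n-x^m+\sum_{ni+mj<nm}c_{ij}\,x^i\partial^j .
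\end{equation}
The family has $(n-1)(m-1)/2$ accessory parameters, that is, coefficients which do not affect the formal type at $\infty$. A.\ Hohl and K.\ Jakob \cite{HJ22} computed the Stokes matrices of $\partial^n-x^m$ by relating it to a hypergeometric equation and applying the topological method of \cite{DHMS20}. In particular, this one member of a non-rigid family is geometric. It is natural to ask which other members are geometric, and which Stokes matrices geometric connections can have. For Fuchsian equations the first question is a version of Dwork's accessory parameter problem (see \cite{Beu02}), and no general answer is known even for Heun's equation.

In this paper we answer both questions. We show that the operator \eqref{eq:airy} is geometric if and only if
\[L=(\partial+q(x))^n-(x+p(\partial))^m,\qquad \deg p<n/m,\quad \deg q<m/n.\]
Thus, up to automorphisms of the Weyl algebra, the equation of \cite{HJ22} is the only geometric one.

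The argument is not tied to the affine line. Say that a connection of rank $n$ has a \emph{Coxeter singularity} at a point if its slope there is $d/n$ with $d$ prime to $n$. Consider a differential equation of order $n\ge2$ on any curve other than $\AA^1$. Suppose that it has at least one Coxeter singularity and that all its other singularities are regular with $n$ equal exponents. We prove that if it is geometric, then the curve is $\Gm$ and the equation is a rank one twist of $(x\partial)^n-x^d$, a pullback of the Kloosterman equation. For instance, no equation of this kind with two irregular singularities is geometric, and neither is any on a curve of positive genus.

Our result on Stokes matrices needs no global hypothesis. At a Coxeter singularity of slope $d/n$ of any geometric connection on any curve, consecutive recessive solutions can be normalised so that
\[y_{k+n}+\lambda_1y_{k+n-1}+\dots+\lambda_ny_k=0,\]
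where the Stokes multipliers $\lambda_j$ do not depend on $k$ and are the coefficients of a polynomial whose zeros are roots of unity. The multipliers found in \cite{HJ22} are one instance. It follows that the wild character variety attached to \eqref{eq:airy}, which has dimension $(n-1)(m-1)$, contains exactly $\frac1{n+m}\binom{n+m}{n}$ points coming from geometric connections, even if the lower terms of the irregular type are allowed to vary. For non-density of geometric points in the regular singular setting, see \cite{LL24}.

Our approach starts by replacing $e^f$ with $e^{\tau f}$. A constituent $V$ of a twisted Gauss--Manin connection then deforms with $\tau$, but a priori only over a finite cover of the punctured $\tau$-line. The Hodge type of a Jacobi sum shows that no cover is needed, and letting $\tau$ run once around the origin gives the result on Stokes matrices. For the classification we must show in addition that a scalar equation acquires no apparent singularities along this deformation. We do so by proving that the Hodge filtration of the family is determined by $V$ alone, through a semistability condition in which the slopes of $V$ appear.

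Several ingredients have antecedents. Irregular Hodge theory is developed in \cite{Sab18}, and irregular Hodge numbers have been computed for various rigid connections, for example in \cite{SY19,QSS24}. Our filtration is modelled on the irregular Hodge filtration, and \S\ref{ss:construction} gives a relative version of the filtered stationary phase formula of C.\ Sabbah and J.-D.\ Yu \cite[\S5]{SY19}. The semistability condition is an irregular variant of the one of C.\ Simpson \cite{Sim10}. The cyclic symmetry of Stokes data is well known for homogeneous connections, where it comes from a symmetry of the equation \cite{GH19,HJ24}. In rank two, algebraic isomonodromic deformations of irregular connections are studied in \cite{LPT16,DL20}.

\subsection*{Outline}
Section~\ref{sect:pre} collects the results that we quote. In Section~\ref{sect:stokes} we construct the rescaling deformation and compute the Stokes data (Theorem~\ref{thm:stokes}). Section~\ref{sect:hodge} is devoted to the Hodge filtration (Theorem~\ref{thm:hodge}). The classification is carried out in Section~\ref{sect:class} (Theorems~\ref{thm:curves} and~\ref{thm:airy}).

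\subsection*{Notation \& conventions}
We work over $\CC$, and D-modules and connections are algebraic. Throughout, $X$ is a smooth connected projective curve of genus $g$, $D\subset X$ is finite and non-empty, and $U=X\setminus D$. By $U^\circ$ we denote a dense open subset of $U$, which we shrink whenever necessary. We write $\cE^f=(\cO,d+df)$, and $\tau^a$ for the Kummer connection with exponent $a$ on the torus $\Gm$ with coordinate $\tau$. If $\cV$ lives on a product with this torus, $\cV_c$ is its restriction to $\tau=c$.

\section{Preliminaries}\label{sect:pre}

\subsection{Geometric connections}\label{ss:geom}

\begin{defn}
A simple holonomic $\cD_U$-module is \emph{geometric} if it is a composition factor of $\cH^i\pi_+\cE^f$ for some smooth variety $Y$, morphism $\pi\colon Y\to U$, function $f\in\cO(Y)$ and integer $i$.
\end{defn}

For an irreducible connection this can be tested on any dense open subset. The property is preserved by automorphisms of $U$ and by twists with exponentials. On $\AA^1$ it is preserved by the Fourier--Laplace transform, which replaces $(Y,\pi,f)$ with $(Y\times\AA^1_y,\,y,\,f-y\pi)$.

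For $a\in\QQ^n$ and $d\ge1$ prime to $n$, the operator
\[\mathrm{Kl}_{a,d}=\prod_{j=1}^n(x\partial-a_j)-x^d\]
defines a geometric connection on $\Gm$. Indeed, up to rescaling $x$ it is the pullback under $x\mapsto x^d$ of the multiplicative convolution of the rank one connections with solutions $x^{a_j/d}e^x$ \cite[\S5.3]{Ka90}. Each of these is a summand of the direct image of an exponential under a power map.

\subsection{Partial Fourier--Laplace transform}\label{ss:laplace}

Let $\cN$ be a regular holonomic module on $U^\circ\times\AA^1_t$. We put $\tau=\partial_t$, $\partial_\tau=-t$ and $\frF(\cN)=\cN[\tau^{-1}]$. The following facts are standard; see \cite{Mal91} for the one-variable theory.

The functor $\frF$ is exact. It kills exactly the modules pulled back from $U^\circ$, which we call \emph{constant}, and every submodule of $\frF(\cN)$ comes from a submodule of $\cN$. It turns convolution along $t$ into tensor product, and it commutes with duality up to $t\mapsto -t$.

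For $U^\circ$ small enough, the characteristic variety of $\cN$ lies in the union of the zero section and the conormal bundle of a curve $\Gamma$ which is finite \'etale over $U^\circ$. We give the components of $\Gamma$ their multiplicities in the characteristic cycle. Then $\frF(\cN)$ is an integrable connection on $U^\circ\times\Gm$ whose rank is the degree of $\Gamma$. Its restriction $\frF(\cN)_c$ is the direct image of $\cN\otimes\cE^{-ct}$ to $U^\circ$.

\begin{theorem}[{\cite[Theorem 0.1]{Rou07}}]\label{thm:rou}
At any point of $X$, the non-zero exponential factors of $\frF(\cN)_c$, counted with multiplicity, are $-c$ times the polar parts of the Puiseux expansions of the unbounded branches of $\Gamma$. In particular, they are $c$ times those of $\frF(\cN)_1$.
\end{theorem}

We call $\cN$ \emph{quasi-unipotent} if its de Rham complex has quasi-unipotent monodromy along every punctured disc, including those centred at infinity. This property is stable under subquotients, duality, external products, and direct and inverse images \cite{Kas81}.

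\begin{defn}
A \emph{Laplace family} is a connection of the form $\frF(\cN)$ with $\cN$ regular holonomic and quasi-unipotent.
\end{defn}

Laplace families are stable under subquotients, duals and tensor products. We will use two special cases.
\begin{itemize}
\item[(L1)] The definition also makes sense with a point in place of $U^\circ$. By stationary phase, a connection on $\Gm$ is then a Laplace family if and only if it is regular at $0$, its exponential factors at $\infty$ are linear, and its monodromy at $0$ and formal monodromy at $\infty$ are quasi-unipotent.
\item[(L2)] A Laplace family of rank one is the product of some $\cE^{\tau\psi}$, with $\psi\in\cO(U^\circ)$, and a regular connection with quasi-unipotent local monodromy. Indeed, $\Gamma$ is a graph, and after translating $t$ the non-constant composition factor of $\cN$ is an external product. Hence, for any Laplace family $\cV$, the local monodromies of $\cV_1$ have determinants of finite order.
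\end{itemize}

\subsection{Coxeter singularities}\label{ss:coxeter}

Let $V$ have rank $n\ge2$ and a Coxeter singularity of slope $d/n$ at a point with local coordinate $z=1/x$. Its exponential factors $\varphi_1,\dots,\varphi_n$ are Galois conjugate, with leading terms $c\,e^{2\pi ij/n}x^{d/n}$. In particular $V$ is formally irreducible there.

Let $E$ be the space of solutions on the universal cover of a punctured neighbourhood. The values of $\arg x\in\RR$ at which one of the exponentials decays fastest form a progression $\theta_k=\theta_0+2\pi k/d$, $k\in\ZZ$. Let $\ell_k\subset E$ be the line of solutions which are recessive at $\theta_k$. The monodromy $M$, suitably oriented, satisfies $M\ell_k=\ell_{k+d}$.

As $\theta$ moves away from $\theta_k$ by at most $\pi n/d$, the exponent of $\ell_k$ only overtakes other exponents, so the solutions in $\ell_k$ keep their asymptotics. Therefore the $n$ lines with $-\pi n/d<\theta-\theta_k\le\pi n/d$ span $E$ and split the Stokes filtration in the direction $\theta$. The Stokes data of $V$ are thus equivalent to the triple $(E,M,(\ell_k))$, and the Stokes multipliers are the coefficients of the relations among generators of $n+1$ consecutive lines. For this description see \cite[Theorem 3.9]{STWZ19} and \cite{DH26}. An automorphism of the triple is an automorphism of the germ of $V$, hence a scalar.

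\subsection{Hodge theory}\label{ss:hodge}

We use mixed Hodge modules with complex coefficients, that is, direct summands of complexified real ones. Hodge filtrations are increasing. The Kashiwara--Malgrange filtration $\sV^\bullet$ along $z=0$ is indexed so that $z\partial_z-b$ is nilpotent on $\gr^b_\sV$.
\begin{itemize}
\item[(H1)] Every composition factor of the D-module underlying a mixed Hodge module underlies a pure Hodge module. On a simple D-module this structure is unique up to tensoring with a one-dimensional Hodge structure \cite[Proposition 1.13]{Del87}.
\item[(H2)] Consider an irreducible local system on a smooth quasi-projective variety, with determinant of finite order and quasi-unipotent local monodromy at infinity. If it is isolated among those with the same determinant and the same local conjugacy classes, then it underlies a polarisable variation of Hodge structure. This is Simpson's theorem \cite[\S4]{Sim92}, in its quasi-projective form \cite{Sim90}, \cite[Ch.\ 10]{Moc06}. Its intermediate extension then underlies a pure Hodge module \cite[Theorem 3.21]{Sai90}.
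\item[(H3)] Let $\pi\colon P\to B$ be smooth and projective over a curve, let $\cM$ underlie a mixed Hodge module on $P$, and let $\sV^\bullet$ be taken along finitely many fibres. Then the cohomology sheaves of $R\pi_*F_p\sV^0\DR_{P/B}\cM$ inject into those of $\pi_+\cM$ \cite[Proposition 3.3.17]{Sai88}, \cite[Theorem 2.14]{Sai90}.
\item[(H4)] For an admissible variation of mixed Hodge structure on a curve with unipotent local monodromy, the Higgs bundle $\gr^F$ of the canonical extension is semistable of degree zero. This follows from the pure case \cite{Sim90} by means of the weight filtration.
\end{itemize}

\section{Stokes matrices for geometric connections}\label{sect:stokes}

\subsection{Rescaling the exponent}

We first show that a geometric connection is a member of a Laplace family, and not only a constituent of a member.

\begin{lemma}\label{lem:kummer}
Let $\cN$ be a simple non-constant module on $U^\circ\times\AA^1$ which underlies a pure Hodge module. Then $\frF(\cN)\otimes\tau^{1/k}\not\simeq\frF(\cN)$ for every $k\ge2$.
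\end{lemma}

\begin{proof}
Let $\cK$ be the summand of the direct image of $\cO$ under $u\mapsto u^k$ with $\frF(\cK)=\tau^{1/k}$. It is a Hodge module on $\AA^1$, cut out by one of the characters $\chi(\zeta)=\zeta^{\pm1}$ of $\mu_k$. We work in the category of mixed Hodge modules modulo constant ones, where convolution with $\cK$ is exact.

Suppose that the assertion fails. By (H1) we have $\cN*\cK\simeq\cN\otimes H$ for a one-dimensional Hodge structure $H$, and hence $\cN*\cK^{*k}\simeq\cN\otimes H^{\otimes k}$.

On the other hand, $\cK^{*k}$ is the $(\chi,\dots,\chi)$-part of the direct image of $\cO$ under $u_1^k+\dots+u_k^k$. Its image under $\frF$ is trivial. So modulo constants it is $\delta_0\otimes J$, where $J$ is the corresponding line in the vanishing cohomology at the origin. This line is spanned by the class of $du_1\wedge\dots\wedge du_k$ or by its conjugate, so it has Hodge type $(k-1,1)$ or $(1,k-1)$ \cite{Ste77}. Thus $\cN\otimes J\simeq\cN\otimes H^{\otimes k}$. Comparing the lowest steps of the Hodge filtrations, we find that $k$ divides $1$ or $k-1$, which is absurd.
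\end{proof}

\begin{prop}\label{prop:rescale}
For every irreducible geometric connection $V$ on $U$ there is a Laplace family $\cV$ with $\cV_1\simeq V|_{U^\circ}$.
\end{prop}

\begin{proof}
Factor $\pi$ through $(\pi,-f)\colon Y\to U\times\AA^1$. Then $V|_{U^\circ}$ is a composition factor of $\cW_1$, where $\cW=\frF(\cN)$ and $\cN$ is a non-constant composition factor of a cohomology module of $(\pi,-f)_+\cO_Y$. The module $\cN$ is quasi-unipotent and underlies a pure Hodge module, and $\cW$ is irreducible. The direct image of $\cN\otimes\cE^{-t}$ on $U^\circ\times\PP^1$ is simple, since it is purely irregular along $t=\infty$. Projective direct images preserve semisimplicity \cite[\S19.4]{Moc11}, so $\cW_1$ is semisimple.

Let $\cA$ be the $\CC[\tau^{\pm1}]$-algebra of endomorphisms of $\cW$ which are horizontal along $U^\circ$. Since $\frF$ commutes with the direct image along $U^\circ$, all relative de Rham cohomology modules of $\cW\otimes\cW^\vee$ are Laplace families over a point. In particular they are free, so their formation commutes with restriction to $\tau=1$. Hence $\cA$ is a bundle of algebras with connection, and $\cA_1=\End(\cW_1)$ is semisimple.

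By parallel transport all fibres of $\cA$ are isomorphic, so the centre of $\cA$ is \'etale over $\CC[\tau^{\pm1}]$. Its idempotents are horizontal and $\cW$ is irreducible, so the centre is $\CC[\tau^{\pm1/k}]$ for some $k$. Multiplication by $\tau^{1/k}$ is an isomorphism $\cW\otimes\tau^{1/k}\simeq\cW$, and Lemma~\ref{lem:kummer} gives $k=1$.

It follows that $\cW_1$ is a sum of copies of $V|_{U^\circ}$ and that $\cA$ is an Azumaya algebra. By Tsen's theorem $\cA=W\otimes W^\vee$ for a free $\CC[\tau^{\pm1}]$-module $W$. The connection of $\cA$ comes from a connection on $W$ with trivial determinant. Thus $\cW=\cV\otimes W$ with $\cV=\Hom_\cA(W,\cW)$, and $\cV_1\simeq V|_{U^\circ}$. As $W\otimes W^\vee$ is a Laplace family and $\det W$ is trivial, (L1) shows that $W$ is a Laplace family. Hence so is $\cV\subset\cW\otimes W^\vee$.
\end{proof}

\subsection{Stokes multipliers at a Coxeter singularity}

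\begin{theorem}\label{thm:stokes}
Let $V$ be a geometric connection of rank $n\ge2$ with a Coxeter singularity of slope $d/n$. Then there is $a\in\QQ^n$ such that the Stokes data of $V$ at this point are those of $\mathrm{Kl}_{a,d}$ at $\infty$. Explicitly, write
\[\prod_{j=1}^n\bigl(\xi-e^{-2\pi ia_j/d}\bigr)=\xi^n+\lambda_1\xi^{n-1}+\dots+\lambda_n.\]
Then the lines $\ell_k$ have generators $y_k$ such that, for all $k\in\ZZ$,
\[My_k=y_{k+d}\qquad\text{and}\qquad y_{k+n}+\lambda_1y_{k+n-1}+\dots+\lambda_ny_k=0.\]
\end{theorem}

\begin{proof}
Let $\cV$ be as in Proposition~\ref{prop:rescale}. By Theorem~\ref{thm:rou} the exponential factors of $\cV_\tau$ are the $\tau\varphi_i$. Put $w=z^{1/n}$. At the generic point of the divisor $w=0$, the formal decomposition of $\cV$ provides a lattice stable under $w^{d+1}\partial_w$ and $w^d\partial_\tau$. Its reflexive extension along the divisor is locally free and stable under the same operators. The leading matrix of $w^{d+1}\partial_w$ has distinct eigenvalues for every $\tau\in\CC^\times$. An integrable connection of this form is isomonodromic \cite{JMU81}, so the recessive lines of $\cV_\tau$ are horizontal in $\tau$.

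Let $\Lambda\in\GL(E)$ be the monodromy of $\cV$ around $\tau=0$. It commutes with $M$, and it is quasi-unipotent by (L1). When $\arg\tau$ increases by $2\pi$, the directions $\theta_k$ move by $-2\pi n/d$. With the appropriate orientation we therefore have $\Lambda\ell_k=\ell_{k+n}$.

Choose integers $u,v$ with $un+vd=1$ and put $R=\Lambda^uM^v$, so that $R\ell_k=\ell_{k+1}$. Both $R^dM^{-1}$ and $R^n\Lambda^{-1}$ are automorphisms of $(E,M,(\ell_k))$, hence scalars. We rescale $R$ so that $R^d=M$. The ratios of the eigenvalues of $R$ are roots of unity because this holds for $\Lambda$, and $\det R$ is a root of unity by (L2). So the eigenvalues of $R$ have the form $e^{-2\pi ia_j/d}$ with $a_j\in\QQ$.

Let $y_0$ generate $\ell_0$ and put $y_k=R^ky_0$. The recurrence is the Cayley--Hamilton theorem. Since $y_0$ is a cyclic vector for $R$, the triple $(E,M,(\ell_k))$ is determined by the characteristic polynomial of $R$. For $\mathrm{Kl}_{a,d}$, the substitution $x\mapsto e^{-2\pi i/d}x$ is an operator with the same two properties as $R$. The local solutions at $0$ show that its eigenvalues are the $e^{-2\pi ia_j/d}$.
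\end{proof}

For $d=n+m$ and $a=(1,\dots,n)$, the $\lambda_j$ are the numbers from which the Stokes matrices in \cite[\S3.5]{HJ22} are built.

\begin{cor}\label{cor:catalan}
Let $n\ge2$ and $d=n+m$. The geometric connections on $\AA^1$ of rank $n$ and slope $d/n$ give rise to exactly $\frac1d\binom dn$ isomorphism classes of Stokes data.
\end{cor}

\begin{proof}
Here $R^d=M=1$ and $R$ has a cyclic vector, so its eigenvalues form an $n$-element subset of $\mu_d$. The Stokes data determine $R$ up to a scalar in $\mu_d$. Thus they determine, and are determined by, the $\mu_d$-orbit of this subset. All orbits have $d$ elements because $n$ and $d$ are coprime.

Conversely, let $a_1,\dots,a_n$ be integers which are distinct modulo $d$. Then $\mathrm{Kl}_{a,d}$ is regular at $0$ and has a basis of solutions in $x^{a_j}\CC[[x^d]]$. So it extends to a geometric connection on $\AA^1$, and every orbit occurs.
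\end{proof}

These Stokes data are the images of the fixed points of the cyclic shift on the Grassmannian, which are described in \cite{Kar19}.

\section{The Hodge filtration}\label{sect:hodge}

In this section $V$ is a connection of rank $n\ge2$ on $U$ with at least one Coxeter singularity. Every point of $D$ which is not a Coxeter singularity is assumed to be regular with quasi-unipotent monodromy. Let $S=\sum_{x\in D}\mathrm{slope}_x(V)\cdot x$ and $s=\deg S>0$.

\subsection{Balanced filtrations}\label{ss:balanced}

Choose a finite Galois cover $\beta\colon B\to X$ whose ramification indices over the support of $S$ are divisible by $n$, and such that $\beta^*V$ has unipotent local monodromy at all other points. We write $S$ also for the integral divisor $\beta^*S$. All degrees on $B$ are divided by $\deg\beta$.

A \emph{canonical lattice} is a Galois-invariant vector bundle $\bV$ on $B$, generically equal to $\beta^*V$, with two properties. At a point where $S$ has multiplicity $\sigma>0$, with local coordinate $z$, it is stable under $z^{\sigma+1}\partial_z$. At every other point the connection has at most a logarithmic pole with nilpotent residue.

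At a point of $S$, the operator $z^{\sigma+1}\partial_z$ acts on the fibre with $n$ distinct eigenvalues. Hence $\bV$ splits according to the formal decomposition into $n$ lines, and the inertia group permutes these lines transitively. This has two consequences.
\begin{itemize}
\item[(C1)] Canonical lattices exist, and they are unique up to a twist by a divisor supported on $S$.
\item[(C2)] At a point of $S$, any inertia-invariant line in the fibre of $\bV$ is spanned by a cyclic vector for $z^{\sigma+1}\partial_z$.
\end{itemize}

Let $F$ be an increasing filtration of the $\CC(X)$-vector space $V\otimes\CC(X)$, indexed by $\RR$, such that $\nabla F_\alpha\subset F_{\alpha+1}\otimes\Omega^1$. The connection induces a linear map $\vartheta\colon\gr^F_\alpha\to\gr^F_{\alpha+1}\otimes\Omega^1$. The filtration extends to a filtration of $\bV$ by subbundles. A subspace of $\gr^F_\alpha$ then defines a subbundle of $\gr^F_\alpha\bV$, and so it has a degree. For a non-zero graded subspace $A=\bigoplus A_\alpha$ of $\gr^F$ we put
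\[\mu(A)=\frac1{\dim A}\sum_\alpha\bigl(\deg A_\alpha+s\,\alpha\dim A_\alpha\bigr).\]

\begin{defn}
The filtration $F$ is \emph{balanced} if $\mu(A)\le\mu(\gr^F)$ for every non-zero $\vartheta$-stable graded subspace $A$.
\end{defn}

By (C1), this does not depend on the choice of $B$ or $\bV$.

\begin{lemma}\label{lem:unique}
Up to a translation of the indices, $V$ has at most one balanced filtration.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be balanced. Since $s>0$, we can translate them so that $\mu(\gr^F)=\mu(\gr^{F'})=0$. Let $\delta\in\RR$ be minimal with $F_\alpha\subset F'_{\alpha+\delta}$ for all $\alpha$. The identity induces maps $\gr^F_\alpha\bV\to\gr^{F'}_{\alpha+\delta}\bV$. They commute with $\vartheta$, and they are not all zero by the minimality of $\delta$.

The kernel is $\vartheta$-stable, so the quotient $\bigoplus Q_\alpha$ of $\gr^F\bV$ by the kernel satisfies $\sum(\deg Q_\alpha+s\alpha\operatorname{rk}Q_\alpha)\ge0$. Let $I\subset\gr^{F'}$ be the generic image. Then $\deg I_{\alpha+\delta}\ge\deg Q_\alpha$, so $\mu(I)\ge s\delta$. But $I$ is $\vartheta$-stable, so $\mu(I)\le0$. Hence $\delta\le0$, that is, $F_\alpha\subset F'_\alpha$. By symmetry $F=F'$.
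\end{proof}

\subsection{A rigid local system on a surface}

The family in Proposition~\ref{prop:rescale} was obtained by removing a tensor factor, so it is not clear that it comes from a Hodge module. We deduce this from rigidity, under the hypothesis
\begin{equation}\tag{$*$}
\text{$V$ remains indecomposable on every finite cover of $X$.}
\end{equation}

\begin{prop}\label{prop:rigid}
Suppose that $V$ is geometric and satisfies $(*)$. After twisting $V$ by a flat line bundle on $X$, there is a quasi-unipotent pure Hodge module $\cN$ on $U^\circ\times\AA^1$ such that $\partial_t$ is bijective on $\cN$ and $\frF(\cN)_1\simeq V|_{U^\circ}$.
\end{prop}

\begin{proof}
Take $\cV$ from Proposition~\ref{prop:rescale}, and twist it by $\tau^a$, $a\in\QQ$, so that its monodromy around $\tau=0$ does not have the eigenvalue $1$. Its direct image on $U^\circ\times\AA^1_\tau$ is then simple. It corresponds to a simple module $\cN$ on $U^\circ\times\AA^1_t$ on which $\partial_t$ is bijective. This module is a composition factor of any module whose transform is $\cV$, so it is regular and quasi-unipotent.

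By Theorem~\ref{thm:rou}, applied at a Coxeter singularity, the curve $\Gamma$ is reduced of degree $n$. As $\partial_t$ is bijective, $\cN$ has Euler characteristic zero on each fibre, so its generic rank is $n$. Hence $\cN$ is the intermediate extension of an irreducible representation $\rho$ of rank $n$ of the fundamental group of $(U^\circ\times\AA^1)\setminus\Gamma$, and the meridians of $\Gamma$ act by pseudo-reflections. By quasi-unipotence, some power of $\det\rho$ is a character of $\pi_1(X)$. After a twist by a flat line bundle on $X$ we may therefore assume that $\det\rho$ has finite order.

Let $\Pi$ be the fundamental group of a fibre over $U^\circ$. We claim that $\rho|_\Pi$ is irreducible. Since $\Pi$ is normal, $\rho|_\Pi$ is semisimple and its isotypic components are permuted transitively. A meridian acts non-trivially on only one irreducible summand, so all multiplicities are one. If there were several summands, then $\rho$ would be induced from a proper subgroup containing $\Pi$. In that case $\cN$, and with it $V$, would be a direct image from a non-trivial \'etale cover of $U^\circ$. This contradicts $(*)$.

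Near a Coxeter singularity, the points of $\Gamma$ in a fibre are close to the vertices of a large regular $n$-gon centred at $t=0$. Take the base point on $t=0$. Let $\gamma_1,\dots,\gamma_n\in\Pi$ be the meridians along the radii, numbered so that $\gamma_1\cdots\gamma_n$ is a loop around $t=\infty$. A loop around the singularity inside $t=0$ rotates the $n$-gon by $d$ steps. Since $d$ is prime to $n$, some power $h$ of this loop satisfies $h\gamma_ih^{-1}=\gamma_{i+1}$ for all $i\in\ZZ/n$. Then $h^n$ centralises $\Pi$, and
\[(\gamma_1h)^n=\gamma_1\cdots\gamma_n\,h^n.\]

Now let $\rho'$ be close to $\rho$, with the same determinant and local conjugacy classes. It is irreducible on $\Pi$, so $\rho'(h)$ has a scalar multiple $A$ with $A^n=1$. The matrix $A'=\rho'(\gamma_1)A$ satisfies $A'^n=\rho'(\gamma_1\cdots\gamma_n)$, whose eigenvalues are prescribed. This leaves finitely many possibilities for the characteristic polynomials of $A$ and $A'$. The pair $(A,A')$ is irreducible and $A'A^{-1}$ is a pseudo-reflection. By Levelt's theorem \cite[Proposition 3.3, Theorem 3.5]{BH89}, the two polynomials determine the pair up to conjugation.

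So there are finitely many possibilities for $\rho'|_\Pi$. Each of them determines $\rho'$ up to a character, and the condition on the determinant forces this character to have order dividing $n$. Hence $\rho$ is isolated, and (H2) applies.
\end{proof}

\subsection{Construction of the filtration}\label{ss:construction}

We write $T=\nabla_{\tau\partial_\tau}$.

\begin{theorem}\label{thm:hodge}
Suppose that $V$ is geometric and satisfies $(*)$. Then there are a Laplace family $\cV$ with $\cV_1\simeq V|_{U^\circ}$, a cover $B$, and a vector bundle $\bV$ on $B\times\Gm$ extending $\beta^*\cV$ and filtered by subbundles $F_\alpha\bV$, all Galois-invariant, such that:
\begin{enumerate}
\item for every $\tau$, the bundle $\bV_\tau$ is a canonical lattice of $\cV_\tau$, and $F$ induces a balanced filtration of $\cV_\tau$;
\item $T(F_\alpha\bV)\subset F_{\alpha+1}\bV(S)$ for all $\alpha$.
\end{enumerate}
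\end{theorem}

\begin{proof}
A twist by a flat line bundle on $X$ does not affect the statement. So let $\cN$ be as in Proposition~\ref{prop:rigid} and $\cV=\frF(\cN)$.

\emph{Step 1: a ruled surface.} We may assume that $\beta$ is \'etale over $U^\circ$. Put $B^\circ=\beta^{-1}(U^\circ)$ and $\Delta=B\setminus B^\circ$. Let $\pi\colon P\to B$ be the projective completion of the total space of $\cO(S)$, and let $Z\simeq B$ be the section at infinity. Near a point of $B$ with local coordinate $z$, at which $S$ has multiplicity $\sigma\ge0$, we use the fibre coordinate $t'=z^\sigma t$ and put $\tau'=\partial_{t'}=z^{-\sigma}\tau$. By Theorem~\ref{thm:rou}, $t'$ is bounded on $\Gamma$. Thus the closure of the pullback of $\Gamma$ in $P$ does not meet $Z$.

Let $\cM$ be the direct image of $\beta^*\cN$ under the inclusion $B^\circ\times\AA^1\subset P$. It underlies a mixed Hodge module, and $\pi_+\cM=0$ because $\partial_t$ is bijective on $\cN$. By quasi-unipotence we can enlarge $B$ so that the $\sV$-filtration of $\cM$ along $\pi^{-1}(\Delta)$ is indexed by $\ZZ$, and so that $bS$ is integral for each jump $b$ of the $\sV$-filtration along $Z$.

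Let $\cM^b$ be the intersection of $\sV^0\cM$ along $\pi^{-1}(\Delta)$ with $\sV^b\cM$ along $Z$, and let $F_p\cM^b=F_p\cM\cap\cM^b$. Near $Z$ we are dealing with a variation of Hodge structure on the complement of the normal crossing divisor $Z\cup\pi^{-1}(\Delta)$. There $\cM^b$ is a Deligne lattice, and for $b\ge0$ the $F_p\cM^b$ are the extended Hodge bundles. By the nilpotent orbit theorem \cite{Sch73}, the quotients
\[\cG^b=\cM^b/\cM^{>b},\qquad 0\le b<1,\]
are vector bundles on $B$, filtered by subbundles $F_p\cG^b$.

Over $B^\circ$, differentiation at fixed $t$ makes $\cG^b$ the limit variation of mixed Hodge structure at $t=\infty$, which is admissible. At a point of $\Delta$ the operator
\begin{equation}\label{eq:fields}
z\partial_z|_t=z\partial_z|_{t'}+\sigma\,t'\partial_{t'}
\end{equation}
has a residue on $\cG^b$ with the single eigenvalue $-\sigma b$. So the canonical extension is $\cG^b(-bS)$. By (H4),
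\begin{equation}\label{eq:ss}
\text{$\textstyle\bigoplus_{0\le b<1}\gr^F\cG^b(-bS)$ is a semistable Higgs bundle of degree zero.}
\end{equation}

\emph{Step 2: a basis.} Consider the logarithmic complex
\[F_p\cM^0\longrightarrow F_{p+1}\cM^0\otimes\Omega^1_{P/B}(\log Z).\]
Its inclusion into $F_p\sV^0\DR_{P/B}\cM$, with $\sV^0$ taken along $\pi^{-1}(\Delta)$, is a quasi-isomorphism. Indeed, the two complexes agree away from $Z$. Along $Z$, with $w=1/t'$, the description of the Hodge filtration in the normal crossing case \cite[\S3]{Sai90} shows that $\partial_w$ maps $F_p(\cM^b/\cM^{>b})$ bijectively onto $F_{p+1}(\cM^{b-1}/\cM^{>b-1})$ for $b<0$.

By (H3) and the vanishing of $\pi_+\cM$, the functor $R\pi_*$ kills the logarithmic complex. Locally on $B$ we have $\Omega^1_{P/B}(\log Z)=\cO(-Z)\,dt'$, so this means that
\begin{equation}\label{eq:iso}
\tau'\colon R^i\pi_*F_p\cM^0\xrightarrow{\ \sim\ }R^i\pi_*F_{p+1}\cM^1,\qquad i=0,1.
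\end{equation}
The map $R^1\pi_*F_p\cM^1\to R^1\pi_*F_p\cM^0$ is surjective, because $\cM^0/\cM^1$ is supported on $Z$. Since $F_p\cM=0$ for $p\ll0$, induction on $p$ using \eqref{eq:iso} shows that all these sheaves $R^1\pi_*$ vanish. Writing $H_p=\pi_*F_p\cM^0$, we obtain exact sequences
\[0\longrightarrow H_{p-1}\xrightarrow{\ \tau'\ }H_p\longrightarrow F_p(\cM^0/\cM^1)\longrightarrow0.\]

Locally on $B$, choose a basis of $\cM^0/\cM^1$ adapted to both $F$ and $\sV$. Lift it to sections $e_i\in\pi_*F_{p_i}\cM^{b_i}$, where $(p_i,b_i)$ is the bidegree of the $i$-th basis vector. By induction on $p$,
\begin{equation}\label{eq:basis}
H_p=\bigoplus_i\ \bigoplus_{0\le k\le p-p_i}\cO_B\,\tau'^k e_i .
\end{equation}
Every section of $\pi_*\cM$ is moved into some $H_p$ by a power of $\tau'$. Hence, over $B^\circ$, the $e_i$ form a basis of $\beta^*\cV$ over $\cO[\tau^{\pm1}]$.

\emph{Step 3: the lattice and its filtration.} We define
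\[\bV=\sum_p\cO_{B\times\Gm}(-pS)\cdot H_p,\qquad
F_\alpha\bV=\sum_{\substack{p\in\ZZ,\ 0\le b<1\\ p-b\le\alpha}}\cO_{B\times\Gm}(-pS)\cdot\pi_*F_p\cM^b.\]
These sheaves are Galois-invariant. Put $\varepsilon_i=z^{\sigma p_i}e_i$. We have $z^{\sigma p}\tau'^ke_i=\tau^kz^{\sigma(p-p_i-k)}\varepsilon_i$, so by \eqref{eq:basis} the $\varepsilon_i$ form a local basis of $\bV$.

The subsheaf $\pi_*F_p\cM^b$ of $H_p$ is spanned by those $\tau'^ke_i$ in \eqref{eq:basis} with $k\ge1$ or $b_i\ge b$. For all of them $p_i-b_i\le p-b$, with equality only if $(k,p_i,b_i)=(0,p,b)$. Therefore $F_\alpha\bV$ is the subbundle spanned by the $\varepsilon_i$ with $p_i-b_i\le\alpha$. Moreover, for $\alpha=p-b$ and every $\tau$,
\begin{equation}\label{eq:gr}
\gr^F_\alpha\bV_\tau=(\gr^F_p\cG^b)(-pS)=\bigl(\gr^F_p\cG^b(-bS)\bigr)(-\alpha S).
\end{equation}

The operator \eqref{eq:fields} (or $\partial_z$ over $B^\circ$) and the operator $T=-\partial_tt$ both map $F_p\cM^b$ into $F_{p+1}\cM^b$. So both map $F_\alpha\bV$ into $F_{\alpha+1}\bV(S)$. This proves (2), transversality, and the condition on a canonical lattice at the points of $S$. At the remaining points of $\Delta$, the operator $z\partial_z$ is nilpotent on $\cM^0/z\cM^0$, so the residue on $\bV$ is nilpotent. Thus $\bV_\tau$ is a canonical lattice.

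Finally, \eqref{eq:gr} identifies $\vartheta$ with the Higgs field in \eqref{eq:ss}, and it identifies $\mu(A)$ with the slope of the corresponding subbundle there. Hence $F$ is balanced.
\end{proof}

\section{The accessory parameter problem}\label{sect:class}

\subsection{Opers}

An \emph{oper} of rank $n\ge2$ on $U$ is a connection $V$ with a line subbundle $\Phi_0$ such that a local generator of $\Phi_0$ and its first $n-1$ derivatives form a basis of $V$. Equivalently, $V$ is given locally by a monic scalar operator of order $n$ without singularities on $U$. The derivatives of order at most $j$ span a subbundle $\Phi_j$.

\begin{defn}
An oper is \emph{admissible} if it has at least one Coxeter singularity and if, at every point of $D$ which is not one, the scalar operator is Fuchsian with $n$ equal exponents.
\end{defn}

The operators \eqref{eq:airy} with $n\ge2$ are admissible. Put $e=2g-2+|D|$ and
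\[c=\min\Bigl(1,\frac{e+s}{s}\Bigr).\]
If $U\ne\AA^1$, then $e\ge0$ and $c=1$. An admissible oper on $\AA^1$ is given by a monic operator with polynomial coefficients. Its slope is therefore $(n+m)/n$ with $m\ge1$, it has the form \eqref{eq:airy} after rescaling $x$, and $c=m/(n+m)$. In all cases $e+s>0$.

If an admissible oper is geometric, then its monodromy at the regular singularities is quasi-unipotent by (L2). We are thus in the setting of Section~\ref{sect:hodge}.

\begin{lemma}\label{lem:oper}
Let $V$ be a geometric admissible oper and let $\bV$ be a canonical lattice.
\begin{enumerate}
\item The maps $\kappa_j\colon\gr^\Phi_j\bV\to\gr^\Phi_{j+1}\bV\otimes\beta^*\Omega^1_X(\log D)(S)$ induced by $\nabla$ are isomorphisms for $0\le j\le n-2$.
\item $V$ satisfies $(*)$.
\item The filtration with $\Phi_j$ placed in degree $jc$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
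Over $U$, assertion (1) is the definition of an oper. At a regular singularity, let $\psi$ generate $\Phi_0$. The sections $(z\partial_z)^j\psi$ span a lattice whose residue has a single eigenvalue, so on $B$ this lattice agrees with $\bV$ up to a power of the coordinate. This gives (1) there. At a Coxeter singularity, (1) follows from (C2).

By (1), $\deg\gr^\Phi_j\bV$ decreases by $e+s>0$ at each step. So $\Phi$ is the Harder--Narasimhan filtration of $\bV$. A horizontal endomorphism of $\beta^*V$ preserves Deligne's lattices, and at the points of $S$ it acts by constants on the formal lines. It therefore preserves $\bV$, and hence $\Phi_0$, on which it acts by a constant. As $\Phi_0$ generates $\beta^*V$, the endomorphism is a scalar. Since $B$ can be chosen to dominate any given cover, (2) follows.

For (3), we have $\mu(\gr^\Phi_j)=\mathrm{const}-j(e+s-sc)$. If $c<1$, this does not depend on $j$, and all graded subspaces have the same $\mu$. If $c=1$, it equals $\mathrm{const}-je$ with $e\ge0$, and the $\vartheta$-stable graded subspaces are the sums $\bigoplus_{j\ge j_0}\gr_j^\Phi$. In both cases the filtration is balanced.
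\end{proof}

Given a local analytic coordinate $y$ on $U$, an oper has a unique \emph{normalised operator}
\[\partial_y^n+a_2\partial_y^{n-2}+\dots+a_n\]
annihilating a local analytic generator of $\Phi_0$. It is obtained from any scalar operator for $V$ by the rank one twist which removes the coefficient of $\partial_y^{n-1}$. It depends only on the analytic pair $(V,\Phi_0)$, and it is compatible with affine changes of $y$. We take $y=x$ on $\AA^1$ and $y=\log x$ on $\Gm$.

\begin{prop}\label{prop:core}
Let $V$ be a geometric admissible oper with $c>1/2$. Then one of the following holds, for a suitable coordinate $x$ and a constant $a\neq0$.
\begin{enumerate}
\item $U=\Gm$ and the normalised operator is $(x\partial)^n-ax^d$.
\item $U=\AA^1$ and the normalised operator is $\partial^n-ax^m$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cV$, $\bV$ and $F$ from Theorem~\ref{thm:hodge}. Along a point of $U\setminus U^\circ$ the family $\cV$ is regular, and it has trivial monodromy because $V$ does. So $\cV$ extends to a connection on $U\times\Gm$, whose pullback is $\bV$ over $U$.

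By Lemmas~\ref{lem:unique} and~\ref{lem:oper}, after a translation $F$ restricts at $\tau=1$ to the oper flag with jumps $jc$. Hence $F$ is a full flag of subbundles of $\bV$, which we again denote by $\Phi$. Since $1/2<c\le1$, we have $F_{jc+1}=\Phi_{j+1}$. So the maps $\kappa_j$ are defined for every $\tau$. They are maps between line bundles of equal degree, because this is so at $\tau=1$. They are non-zero, because $\cV_\tau$ has a Coxeter singularity and is therefore irreducible. Thus they are isomorphisms, and \emph{every $\cV_\tau$ is an oper on $U$}.

By Theorem~\ref{thm:hodge}(2), $T$ induces a linear map $\gr^\Phi_0\bV\to\gr^\Phi_1\bV(S)$. Dividing it by $\kappa_0$ and using Galois invariance, we obtain
\[v\in H^0\bigl(X,T_X(-\log D)\bigr)\otimes\CC[\tau^{\pm1}]\]
such that $T-\nabla_v$ preserves $\Phi_0$. Integrating the vector field $\tau\partial_\tau-v$ along $\tau=e^u$ gives automorphisms $g_u$ of $(X,D)$, $u\in\CC$, with $g_0=\mathrm{id}$. Parallel transport gives isomorphisms of analytic opers
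\begin{equation}\label{eq:flow}
(V,\Phi_0)\simeq g_u^*(\cV_{e^u},\Phi_0).
\end{equation}

Consider a Coxeter singularity of slope $d/n$, with local coordinate $z$ and $y=\log z$. The exponential factors of $\cV_\tau$ are the $\tau\varphi_i$, and the normalising twist has slope less than $d/n$. So the last coefficient of the normalised operator of $\cV_\tau$ has leading term
\begin{equation}\label{eq:lead}
\mathrm{const}\cdot\tau^nz^{-d},\qquad \mathrm{const}\ne0.
\end{equation}

If $e>0$, then $v=0$ and $g_u=\mathrm{id}$, so \eqref{eq:flow} contradicts \eqref{eq:lead}. Hence $X=\PP^1$, and $D$ is $\{\infty\}$ or $\{0,\infty\}$, with a Coxeter singularity of slope $d/n$ at $\infty$. Then $g_u$ is an affine map, fixing $0$ in the second case. By \eqref{eq:flow} and \eqref{eq:lead}, its linear part is $e^{-nu/d}$. If $0$ were a Coxeter singularity of slope $d'/n$, the same argument at $0$ would give the linear part $e^{nu/d'}$. So $0$ is a regular singularity if it belongs to $D$.

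Now take $u=2\pi i$. By \eqref{eq:flow}, the normalised operator of $V$ is invariant under an affine map whose linear part is a primitive $d$-th root of unity. On $\AA^1$ we have $d>1$, so this map has a fixed point, which we move to $0$. Put $\tilde a_j=a_j$ on $\Gm$ and $\tilde a_j=x^ja_j$ on $\AA^1$. In both cases $\tilde a_j$ is a polynomial vanishing at $0$. (On $\Gm$ this holds because the exponents at $0$ are equal and have sum zero.) By invariance $\tilde a_j\in\CC[x^d]$, and the slope at $\infty$ gives $\deg\tilde a_j\le jd/n$. Hence $\tilde a_j=0$ for $j<n$, and $\tilde a_n$ is a non-zero multiple of $x^d$.
\end{proof}

\subsection{Classification}

If $U\ne\AA^1$, then $c=1$. Proposition~\ref{prop:core} and \S\ref{ss:geom} thus give the following.

\begin{theorem}\label{thm:curves}
Let $V$ be a geometric admissible oper of rank $n$ on a curve $U$ which is not isomorphic to $\AA^1$. Then $U\simeq\Gm$, and in a suitable coordinate $V$ is a rank one twist of the oper $(x\partial)^n-x^d$, with $d$ prime to $n$. Conversely, the opers $(x\partial)^n-x^d$ are geometric.\qed
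\end{theorem}

On the affine line, the Fourier--Laplace transform removes the restriction on $c$.

\begin{theorem}\label{thm:airy}
Let $n,m\ge1$ be coprime. The operator $L$ in \eqref{eq:airy} is geometric if and only if
\[L=(\partial+q(x))^n-(x+p(\partial))^m\]
for polynomials $p,q$ with $\deg p<n/m$ and $\deg q<m/n$.
\end{theorem}

\begin{proof}
We have $x^n(\partial^n-x^m)=\mathrm{Kl}_{a,n+m}$ with $a=(0,\dots,n-1)$, so $\partial^n-x^m$ is geometric. One of $p$ and $q$ is constant. If $p$ is constant, the displayed operator arises from $\partial^n-x^m$ by a translation and an exponential twist. If $q$ is constant, the same holds after Fourier--Laplace transform. So the condition is sufficient.

Conversely, let $L$ be geometric. If $n=1$ or $m=1$, every operator \eqref{eq:airy} has the required form. Suppose that $m>n\ge2$, so that $c=m/(n+m)>1/2$. Let $nq(x)$ be the coefficient of $\partial^{n-1}$ in $L$. Then $\deg q<m/n$, and the normalised operator is obtained from $L$ by replacing $\partial$ with $\partial-q$. It is again of the form \eqref{eq:airy}. By Proposition~\ref{prop:core} it equals $\partial^n-(x+p)^m$ for a constant $p$, as required.

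Finally, let $n>m\ge2$. Apply the automorphism $x\mapsto\lambda\partial$, $\partial\mapsto-\lambda^{-1}x$ of the Weyl algebra, where $\lambda^{n+m}=(-1)^n$. It preserves geometric modules. Up to the factor $-\lambda^m$, it takes the family \eqref{eq:airy} for $(n,m)$ onto the family for $(m,n)$, and it matches the operators of the required form. So this case follows from the previous one.
\end{proof}

\begin{cor}\label{cor:katz}
Let $P$ and $Q$ be polynomials of coprime degrees $n,m\ge2$. Then $P(\partial)+Q(x)$ is geometric if and only if it equals $a(\partial-u)^n+b(x-v)^m$ for some $a,b\in\CC^\times$ and $u,v\in\CC$.
\end{cor}

\begin{proof}
After rescaling $x$ and the operator, Theorem~\ref{thm:airy} applies. By Fourier--Laplace transform we may assume that $m>n$, so that $p$ is constant. The coefficient of $\partial^{n-1}$ in $(\partial+q(x))^n-(x+p)^m$ is $nq(x)$. Hence this operator has the form $P(\partial)+Q(x)$ exactly when $q$ is constant too.
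\end{proof}

\begin{remark}
Coprimality cannot be dropped from Corollary~\ref{cor:katz}. Weber's operator $\partial^2-x^2-a$ with $a\in\QQ\setminus\ZZ$ is geometric, by the classical integral representation of its solutions. Likewise, the operators $\mathrm{Kl}_{a,d}$ show that Theorem~\ref{thm:curves} needs a condition on the exponents at regular singularities. We expect analogues of Theorems~\ref{thm:stokes} and~\ref{thm:curves} for other simple groups, with the Coxeter number in place of $n$. The proofs given here do not cover them, since they use formal irreducibility in the standard representation and Levelt's theorem.
\end{remark}

\begin{thebibliography}{STWZ19}

\bibitem[Beu02]{Beu02} F.~Beukers, \emph{On Dwork's accessory parameter problem}, Math. Z. \textbf{241} (2002).

\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989).

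\bibitem[DHMS20]{DHMS20} A.~D'Agnolo, M.~Hien, G.~Morando and C.~Sabbah, \emph{Topological computation of some Stokes phenomena on the affine line}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987.

\bibitem[DL20]{DL20} K.~Diarra and F.~Loray, \emph{Classification of algebraic solutions of irregular Garnier systems}, Compos. Math. \textbf{156} (2020).

\bibitem[DH26]{DH26} J.~Dou\c{c}ot and A.~Hohl, \emph{Combinatorics of the Fourier transform: Stokes data, Gale duality and frieze patterns}, arXiv:2608.17992.

\bibitem[GH19]{GH19} M.~Guest and N.-K.~Ho, \emph{Kostant, Steinberg, and the Stokes matrices of the tt*-Toda equations}, Selecta Math. \textbf{25} (2019).

\bibitem[HJ22]{HJ22} A.~Hohl and K.~Jakob, \emph{Stokes matrices for Airy equations}, Tohoku Math. J. \textbf{74} (2022).

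\bibitem[HJ24]{HJ24} A.~Hohl and K.~Jakob, \emph{Stokes phenomenon of Kloosterman and Airy connections}, arXiv:2404.09582.

\bibitem[JMU81]{JMU81} M.~Jimbo, T.~Miwa and K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Phys. D \textbf{2} (1981).

\bibitem[Kar19]{Kar19} S.~Karp, \emph{Moment curves and cyclic symmetry for positive Grassmannians}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem[Kas81]{Kas81} M.~Kashiwara, \emph{Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981).

\bibitem[Ka87]{Ka87} N.~Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. \textbf{87} (1987).

\bibitem[Ka90]{Ka90} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, Princeton University Press, 1990.

\bibitem[Kon09]{Kon09} M.~Kontsevich, \emph{Holonomic $\cD$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009).

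\bibitem[LL24]{LL24} A.~Landesman and D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[LPT16]{LPT16} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016).

\bibitem[Mal91]{Mal91} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progr. Math. \textbf{96}, Birkh\"auser, 1991.

\bibitem[Moc06]{Moc06} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem[Moc11]{Moc11} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

\bibitem[QSS24]{QSS24} Y.~Qin, C.~Sevenheck and P.~Spacek, \emph{Irregular Hodge numbers of Frenkel--Gross connections}, arXiv:2412.05849.

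\bibitem[Rou07]{Rou07} C.~Roucairol, \emph{Formal structure of direct image of holonomic $\cD$-modules of exponential type}, Manuscripta Math. \textbf{124} (2007); arXiv:math/0604134.

\bibitem[Sab18]{Sab18} C.~Sabbah, \emph{Irregular Hodge theory}, with the collaboration of J.-D.~Yu, M\'em. Soc. Math. Fr. \textbf{156} (2018).

\bibitem[SY19]{SY19} C.~Sabbah and J.-D.~Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~7.

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[STWZ19]{STWZ19} V.~Shende, D.~Treumann, H.~Williams and E.~Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. \textbf{168} (2019).

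\bibitem[Sim90]{Sim90} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem[Sim10]{Sim10} C.~Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. \textbf{522} (2010).

\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compos. Math. \textbf{34} (1977).

\end{thebibliography}

\end{document}
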